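\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath}
\begin{document}

\title{\Large{\bf Loop quantum black hole and the maximal curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a loop quantization of the Schwarzschild interior every polynomial curvature invariant is a bounded operator on the physical Hilbert space, uniformly in time and in the mass, and we compute the limit of its norm at large mass. With the holonomy lengths of Ashtekar, Olmedo and Singh the optimal large mass bound on the Kretschmann operator is $708\pi^2/\gamma^4\Delta^2$. The states need not be semiclassical.
\end{abstract}

\section*{Introduction}

A quantum theory of gravity should say what becomes of the curvature where general relativity makes it infinite. In loop quantum gravity (LQG) areas have a discrete spectrum, and one expects the area gap $\Delta$ to set a largest curvature. In isotropic cosmology there is a precise statement of this kind: the matter density has the same upper bound in all physical states \cite{ACS}. Here we prove the corresponding statement for the black hole interior.

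LQG methods were first applied to the interior in \cite{Mod,AB}. The results summarized by Modesto in \cite{source} are a difference equation which is regular at zero area, a bounded inverse volume, and a finite Kretschmann invariant. The last is obtained in a simplified model, by quantizing $1/r$ in $48G^2M^2/r^6$ with $M$ a fixed number. The bound therefore grows like $M^2$, and it does not involve the quantum evolution of the metric. Later work has followed two lines.
\begin{itemize}
\item The first studies effective, that is classical, equations with holonomy corrections. The curvature is bounded on each solution \cite{Cortez}. With suitable holonomy lengths the bound is independent of the mass for large black holes, as shown by Ashtekar, Olmedo and Singh (AOS) \cite{AOS}; see also \cite{BMM}.
\item The second studies the quantum constraint. Campiglia, Gambini and Pullin solved it in the connection representation and found normalizable solutions \cite{CGP}. Other quantizations and physical Hilbert spaces are given in \cite{SG,ZMSZ,EMM}. In the Schr\"odinger representation Fragolino and Rastgoo recently found a finite Kretschmann scalar, with a minimal area fixed by the spread of the state \cite{FR}.
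\end{itemize}
To our knowledge the mass independent bounds of the first line have not been proved in the theories of the second. We show that they hold as operator inequalities, that they are optimal, and that they extend to all polynomial invariants and factor orderings. We take the lapse and the integration of the constraint from \cite{CGP}, the $su(1,1)$ description of holonomies from \cite{su11}, and the holonomy lengths from \cite{AOS}. The main new results are the estimates of sections \ref{ineq} and \ref{avoid}.

The paper has three sections. In the first we recall the model and calculate the curvature of its effective geometry. In the second we construct the physical Hilbert space and the metric operators. In the third we bound the area and the curvature.

\section{The black hole interior in a nutshell}

\subsection{Ashtekar variables and holonomies}

Inside the horizon the metric is of Kantowski-Sachs type,
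\begin{equation}
ds^2=-N^2d\eta^2+\frac{p_b^2}{L^2p}\,dx^2+p\,d\Omega^2 ,
\end{equation}
where $L$ is the coordinate length of the radial cell. The connection components $b,c$ satisfy $\{b,p_b\}=G\gamma$ and $\{c,p\}=2G\gamma$, with $\gamma$ the Immirzi parameter \cite{AB}. For $N=\sqrt p$ the Lorentzian Hamiltonian constraint is
$H=-[(b^2+\gamma^2)p_b+2bcp]/2G\gamma^2$.

We introduce holonomies of lengths $\delta_b,\delta_c$, which are positive numbers until section \ref{massdep}, and we put
\begin{equation}
\theta=\delta_bb,\quad \varphi=\delta_cc,\quad \epsilon=\gamma\delta_b,\quad
q=\epsilon^2,\quad b_0=\sqrt{1+q},\quad A=\sin^2\theta+q .
\end{equation}
The replacements $b\to\sin\theta/\delta_b$ and $c\to\sin\varphi/\delta_c$ give
\begin{equation}
H=-\frac{1}{2Gq}\left[A\,p_b+2\epsilon Lm\sin\theta\right],\qquad
m=\frac{p\sin\varphi}{\gamma L\delta_c}.
\label{H}
\end{equation}
As in \cite{AOS,ZMSZ,EMM} we call the Dirac observable $m$ the mass. Classically it equals $GM$ when $x$ is normalized as the Schwarzschild time.

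Since $d\theta/d\eta=-A/2\epsilon$ never vanishes, $\theta$ is a good clock. It runs from the black hole horizon at $\theta=0$ to the white hole horizon at $\theta=-\pi$. We define
\begin{equation}
u=\cos\theta,\quad \sigma=1-u^2,\quad w=\cos\varphi,\quad
\tau(\theta)=\frac{2}{b_0}\,{\rm artanh}\frac{u}{b_0}.
\label{tau}
\end{equation}
Then $d\tau/d\theta=-2\sin\theta/A$ and $d\tau/d\eta=\sin\theta/\epsilon$. The Hamilton equations and the constraint give
\begin{equation}
u_\tau=\frac A2,\quad A_\tau=\sigma_\tau=-uA,\quad p_\tau=2wp,\quad
w_\tau=2(1-w^2),\quad p_b=-\frac{2\epsilon Lm\sin\theta}{A}.
\label{eom}
\end{equation}
In particular $p_{\tau\tau}=4p$, and for $m>0$ the minimum of $p$ is $p_m=\gamma L\delta_cm$.

The lengths used in \cite{AOS} for a black hole of mass $m$ are
\begin{equation}
\delta_b=\Big(\frac{\sqrt\Delta}{\sqrt{2\pi}\,\gamma^2m}\Big)^{1/3},\qquad
L\delta_c=\frac12\Big(\frac{\gamma\Delta^2}{4\pi^2m}\Big)^{1/3}.
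\label{AOS}
\end{equation}
For these values
\begin{equation}
q^3=\frac{\gamma^2\Delta}{2\pi m^2},\qquad q\,p_m=\frac{\gamma^2\Delta}{4\pi}.
\label{AOS2}
\end{equation}
The condition $q\le1/4$, which we use below, becomes $m\ge m_0:=\gamma\sqrt{32\Delta/\pi}$. This is less than two Planck lengths for the usual $\gamma$ and $\Delta$.

\subsection{Curvature invariants}

For $m\neq0$ we absorb the constant $2m$ in $x$ and set $dy=d\tau/A$. The metric becomes
\begin{equation}
\frac{ds^2}{q}=-\frac{dy^2}{f}+f\,dx^2+\rho\,d\Omega^2,\qquad
f=\frac{\sigma}{A^2p},\quad \rho=r^2=\frac pq .
\label{fmetric}
\end{equation}
Up to signs, the independent orthonormal Riemann components of the right hand side are
$$
\frac{fr_{yy}}{r}+\frac{f_yr_y}{2r},\qquad \frac{1+fr_y^2}{r^2},\qquad
\frac{f_yr_y}{2r},\qquad \frac{f_{yy}}2 .
$$
With $g=u(\sigma-q)-2w\sigma$, equations (\ref{eom}) give
$$
\frac{r_y}{r}=Aw,\quad \frac{r_{yy}}r=A^2(2-w^2-uw),\quad
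f_y=\frac{g}{Ap},\quad f_{yy}=\frac{g_\tau+(u-2w)g}{p}.
$$
The four components for $ds^2$ are therefore $F_i/qp$, where
\begin{eqnarray}
F_1&=&2\sigma(1-w^2)-\tfrac12uw(\sigma+q),\nonumber\\
F_2&=&q+\sigma w^2,\nonumber\\
F_3&=&\tfrac12uw(\sigma-q)-\sigma w^2,\nonumber\\
F_4&=&\tfrac14(\sigma^2-q^2)-qu^2+uw(2q-\sigma)+\sigma(4w^2-2).
\label{F}
\end{eqnarray}
The Kretschmann invariant is
\begin{equation}
{\cal K}=\frac{Q(u,w,q)}{(qp)^2},\qquad Q=\sum_{i=1}^4\nu_iF_i^2,\qquad \nu=(8,4,8,4).
\label{K}
\end{equation}
For $\delta_b,\delta_c\to0$ it tends to $12(1+b^2/\gamma^2)^2/p^2=48G^2M^2/p^3$, the Schwarzschild value.

Now let $I$ be any complete contraction of Riemann tensors and their covariant derivatives, of dimension (length)$^{-2d}$ with $d\ge1$. With $dv=dx+dy/f$ the right hand side of (\ref{fmetric}) is $f\,dv^2-2\,dv\,dy+\rho\,d\Omega^2$. For this metric $I$ is a universal polynomial in $f,\rho,1/\rho$ and the $y$-derivatives of $f$ and $\rho$. Consider a monomial of degree $k$ in $f$ and degree $n$ in $\rho$, containing $l\le2d$ derivatives.

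The change of coordinates $(y,v,f)\to(\lambda y,v/\lambda,\lambda^2f)$ leaves $I$ fixed, so $l=2k$. The rescaling $(y,f,\rho)\to\lambda(y,f,\rho)$ multiplies the metric by $\lambda$, so $k-l+n=-d$. Thus $n=k-d\le0$.

By induction from (\ref{eom}), $\partial_y^jf$ is $A^{j-2}$ times a linear combination of $1/p$ and its $\tau$-derivatives, with coefficients polynomial in $u,q$. Similarly $\partial_y^j\rho$ is $A^j/q$ times such a combination for $p$. In the monomial the powers of $A$ cancel, the overall power of $q$ is $-n\ge0$, and the degree in $p$ is $n-k=-d$. Returning to $ds^2$ we obtain
\begin{equation}
I=\frac{Q_I(u,w,q)}{(qp)^d},\qquad Q_I\ \mbox{a polynomial}.
\label{I}
\end{equation}

\subsection{An inequality for the Kretschmann invariant}\label{ineq}

We calculate the maximum of $Q$ for $|u|,|w|\le1$ at fixed $q\in[0,1/4]$. At $u=w=0$ its value is
\begin{equation}
Q_*=32+4q^2+\tfrac14(7+q^2)^2=\tfrac14(177+30q^2+q^4).
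\end{equation}
Fix $u$ and regard $a=w^2$ and $z=uw$ as independent variables. The $F_i$ are affine in $(a,z)$, so $Q$ is convex. Since $|uw|\le u^2+w^2/4$, the point $(a,z)$ lies in the trapezoid $0\le a\le1$, $|z|\le u^2+a/4$. It is enough to bound $Q$ on the two parallel sides. We use $|\sigma-q|\le1$ and $|2q-\sigma|\le1$.

On the side $a=0$ we have $|z|\le u^2$ and $F_2=q$. Moreover $|F_1|\le2-\frac{11}8u^2$ and $|F_3|\le\frac12u^2$, so $F_1^2+F_3^2\le4$. Finally
$$
F_4=-\left[\tfrac14(7+q^2)-\tfrac32u^2-\tfrac14u^4+qu^2\right]+z(2q-\sigma).
$$
The bracket is non negative, so $|F_4|\le\frac14(7+q^2)-\frac14u^2$. Hence $Q\le Q_*$.

On the side $a=1$ we have $|z|\le\frac54-\sigma$, and
\begin{eqnarray*}
&&|F_1|\le\tfrac12(\tfrac54-\sigma)(\sigma+\tfrac14)\le\tfrac9{32},\qquad
|F_2|\le\tfrac54,\qquad |F_3|\le\sigma+\tfrac12|z|\le\tfrac98,\\
&&-\tfrac1{64}-\tfrac14-\tfrac54\le F_4\le\tfrac14+2\sigma+|z|\le\tfrac52 .
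\end{eqnarray*}
Hence $Q\le\frac{81}{128}+\frac{25}4+\frac{81}8+25<43<Q_*$. We have proved
\begin{equation}
\max_{|u|,|w|\le1}Q(u,w,q)=Q_*\qquad(0\le q\le1/4).
\label{max}
\end{equation}

\section{Quantum theory}

\subsection{Kinematical Hilbert space}

In the polymer representation the triads are diagonal and the holonomies are shifts. With $l_P^2=G\hbar$ we take the lattice through zero triad,
\begin{equation}
\hat p_b|j,n\rangle=\epsilon\,l_P^2\,j\,|j,n\rangle,\qquad
\hat p\,|j,n\rangle=\alpha\,n\,|j,n\rangle,\qquad \alpha=2\gamma\delta_cl_P^2 .
\end{equation}
The holonomies $e^{i\theta}$ and $e^{i\varphi}$ raise the integers $j$ and $n$ by one. We order $p\,e^{i\varphi}$ as $|\hat p|^{1/2}e^{i\varphi}|\hat p|^{1/2}$, in the manner of \cite{MMO}. The states with $n=0$ then decouple. We work in the invariant sector $n\ge1$, so that ${\cal H}_{kin}=L^2(S^1,d\theta)\otimes\ell^2$ with $\ell^2=\ell^2(\{1,2,\dots\})$.

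On $\ell^2$ let $K_0|n\rangle=n|n\rangle$ and $T|n\rangle=|n+1\rangle$. Let $C=(T+T^\dagger)/2$ and $S=(T-T^\dagger)/2i$, which are self-adjoint and have norm one. We define
\begin{equation}
K_1=K_0^{1/2}CK_0^{1/2},\qquad K_2=K_0^{1/2}SK_0^{1/2},\qquad
\hat m=\frac{2l_P^2}{L}K_2 .
\label{mass}
\end{equation}
From $(K_1\pm iK_2)|n\rangle=\sqrt{n(n\pm1)}\,|n\pm1\rangle$ we get
\begin{equation}
[K_0,K_1]=iK_2,\quad [K_0,K_2]=-iK_1,\quad [K_1,K_2]=-iK_0,\quad
K_1^2+K_2^2=K_0^2 .
\label{su}
\end{equation}

We use two standard facts. First, $K_0^2+K_1^2+K_2^2=2K_0^2$ is essentially self-adjoint on finite sequences. By Nelson's theorem \cite{Nelson} the same is true of each $K_i$, and they generate a unitary group representation. Its smooth vectors are the space ${\cal S}$ of rapidly decreasing sequences, which is therefore invariant. Second, up to phases of the basis, $K_2$ is the Jacobi matrix of the Meixner-Pollaczek polynomials $P^{(1)}_n(k;\pi/2)$, whose weight is proportional to $k/\sinh\pi k$ \cite{KLS}. So $\hat m$ has simple, absolutely continuous spectrum $\mathbb R$.

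\subsection{Quantum dynamics}

With $J=-i\partial_\theta$ the symmetric version of (\ref{H}) is $\hat H=-\hbar D/2\epsilon$, where
\begin{equation}
D=\tfrac12(AJ+JA)+4\sin\theta\,K_2=A^{1/2}JA^{1/2}+4\sin\theta\,K_2 .
\end{equation}
In the triad basis $D\psi=0$ is the difference equation
\begin{eqnarray}
&&(q+\tfrac12)\,j\,\psi_{j,n}-\tfrac14(j-1)\psi_{j-2,n}-\tfrac14(j+1)\psi_{j+2,n}\nonumber\\
&&\quad+\sqrt{n(n+1)}\,(\psi_{j-1,n+1}-\psi_{j+1,n+1})\nonumber\\
&&\quad-\sqrt{n(n-1)}\,(\psi_{j-1,n-1}-\psi_{j+1,n-1})=0 .
\label{diff}
\end{eqnarray}
It differs from the equation of \cite{source} in the lapse and the ordering, and because it represents the whole Lorentzian constraint.

The function $\tau(\theta)$ is smooth and periodic. Hence $U=e^{2i\tau(\theta)K_2}$ is unitary on ${\cal H}_{kin}$ and preserves the smooth ${\cal S}$-valued functions of $\theta$. On these $U^\dagger JU=J-4\sin\theta\,K_2/A$, and so
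\begin{equation}
U^\dagger DU=A^{1/2}JA^{1/2}.
\end{equation}
Since $\int_0^{2\pi}d\theta/A=2\pi/\epsilon b_0$, the functions
$$
e_k(\theta)=\sqrt{\frac{\epsilon b_0}{2\pi A}}\,
\exp\Big(ik\,\epsilon b_0\int_0^\theta\frac{d\theta'}{A}\Big),\qquad k\in\mathbb Z,
$$
are an orthonormal eigenbasis of $A^{1/2}JA^{1/2}$, with eigenvalues $k\epsilon b_0$. The vectors $U(e_k\otimes|n\rangle)$ decrease rapidly in the triad basis, while the coefficients of (\ref{diff}) grow linearly. These vectors are thus a complete set of eigenvectors in the domain of the closure of $D$.

It follows that {\em $D$ is essentially self-adjoint on finite sequences, its spectrum is $\epsilon b_0\mathbb Z$, and its kernel consists of the states}
\begin{equation}
\Psi_\chi(\theta)=e_0(\theta)\,e^{2i\tau(\theta)K_2}\chi,\qquad \chi\in\ell^2,\qquad
\|\Psi_\chi\|=\|\chi\| .
\label{phys}
\end{equation}
The group generated by $D$ is compact, so group averaging is the orthogonal projection on this kernel, and ${\cal H}_{phys}\cong\ell^2$. The states are even in $\theta$, as the residual gauge symmetry $(b,p_b)\to(-b,-p_b)$ requires. The evolution from one horizon to the other is the unitary operator $e^{-4i\tau(0)K_2}$.

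We define the metric at the time $\theta$ by conditioning on the clock \cite{PW}. The expectation value of a triad operator $O$ is ${\rm Re}\langle\Psi_\chi(\theta),(O\Psi_\chi)(\theta)\rangle/\|\Psi_\chi(\theta)\|^2$. From now on $U=e^{2i\tau K_2}$ acts on $\ell^2$. Using $\partial_\tau(U^\dagger XU)=U^\dagger\,2i[X,K_2]\,U$ and (\ref{su}), we find on ${\cal S}$
\begin{equation}
\hat p(\theta)=\alpha\,U^\dagger K_0U=P_+e^{2\tau}+P_-e^{-2\tau},\qquad
\hat p_b(\theta)=-\frac{2\epsilon L\sin\theta}{A}\,\hat m,
\label{metric}
\end{equation}
where $P_\pm=\alpha(K_0\pm K_1)/2\ge0$. The effective equations for the triads thus hold as operator identities. By the triangle inequality, the relative dispersion of $\hat p(\theta)$ never exceeds the larger of the relative dispersions of $P_\pm$.

\section{Avoidance of the singularity}\label{avoid}

For $m>0$ we denote by ${\cal H}_m\subset{\cal H}_{phys}$ the spectral subspace $\hat m\ge m$. It is preserved by $U$. On it $K_2\ge\mu$, where
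$$
\mu=\frac{Lm}{2l_P^2},\qquad p_m=\alpha\mu .
$$
Complex conjugation of the coefficients reverses $K_2$ and fixes $K_0,K_1$, so negative masses need no separate discussion.

\subsection{Minimal area}

The last identity in (\ref{su}) gives $\|K_2\psi\|\le\|K_0\psi\|$. The matrix $Z=K_0^{-1}K_2$ is the adjoint of $K_2K_0^{-1}$, and so $\|Z\|\le1$. For $\chi\in{\cal H}_m$ we have $K_0^{-1}\chi=ZK_2^{-1}\chi$, and therefore
\begin{equation}
\|K_0^{-1}\chi\|\le\frac{\|\chi\|}{\mu},\qquad
\|\hat p(\theta)^{-1}\chi\|\le\frac{\|\chi\|}{p_m}.
\label{inv}
\end{equation}

We can also estimate the probability of an area smaller than the effective minimum. We use an exponential weight, in the spirit of \cite{CT}. Let $\xi$ have compact spectral support for $K_2$. For $0\le\lambda<\pi/2$ put
$$
\psi(\lambda)=e^{-\beta K_0}e^{\lambda K_2}\xi,\qquad
\beta={\rm arcosh}\frac1{\cos\lambda},\qquad \frac{d\beta}{d\lambda}=\cosh\beta .
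$$
The vector $\psi$ is continuous at $\lambda=0$. For $\lambda>0$ it is differentiable and belongs to ${\cal S}$. As matrices, $e^{-\beta K_0}K_2=(\cosh\beta\,K_2+i\sinh\beta\,K_1)e^{-\beta K_0}$. Hence
$$
\frac{d}{d\lambda}\|\psi\|^2=2\cosh\beta\,\langle\psi,(K_2-K_0)\psi\rangle\le0,
$$
because $S\le1$. Taking $\xi=e^{-\lambda K_2}U\chi$ and using density, we obtain $\|e^{-\beta K_0}U\chi\|\le e^{-\lambda\mu}$ for every unit vector $\chi\in{\cal H}_m$. The probability of $K_0\le s\mu$ in the state $U\chi$ is then at most $e^{2\mu(s\beta-\lambda)}$.

With the choice $\cos\lambda=s$ we conclude that {\em in every state of ${\cal H}_m$, at every time, and for $0<s<1$,}
\begin{equation}
{\rm Prob}\big(\hat p(\theta)\le s\,p_m\big)\le
\exp\Big[-\frac{Lm}{l_P^2}\Big(\arccos s-s\,{\rm arcosh}\frac1s\Big)\Big].
\label{tunnel}
\end{equation}
The function in round brackets equals $\int_s^1{\rm arcosh}(1/s')\,ds'$ and is positive.

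\subsection{The Kretschmann operator}

The curvature (\ref{F}) depends on the derivatives of $p$ through $p_\tau/p=2w$ and $p_{\tau\tau}/p=4$. We obtain the corresponding operators by differentiating the metric operator $\hat p=\hat p(\theta)$ of (\ref{metric}):
\begin{equation}
\hat w:=\tfrac12\,\hat p^{-1/2}\hat p_\tau\,\hat p^{-1/2}=U^\dagger CU,\qquad
\hat p^{-1/2}\hat p_{\tau\tau}\,\hat p^{-1/2}=4 .
\end{equation}
The Kretschmann operator is then
\begin{equation}
\hat{\cal K}(\theta)=q^{-2}\,\hat p^{-1}\,Q(u,\hat w,q)\,\hat p^{-1}.
\label{Kop}
\end{equation}
Here $u$ is a number and $\hat w$ is self-adjoint with spectrum in $[-1,1]$. The spectral theorem and (\ref{max}) give $0\le Q(u,\hat w,q)\le Q_*$. We combine this with $\hat p\ge\alpha$ and with (\ref{inv}). {\em For $q\le1/4$ and all $\theta$,}
\begin{eqnarray}
0\le\hat{\cal K}(\theta)&\le&\frac{Q_*}{4\gamma^6\delta_b^4\delta_c^2\,l_P^4}
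\qquad\mbox{\em on all of }{\cal H}_{phys},\label{B1}\\
\langle\chi,\hat{\cal K}(\theta)\chi\rangle&\le&\frac{Q_*}{(q\,p_m)^2}\,\|\chi\|^2
\qquad\mbox{\em for all }\chi\in{\cal H}_m .\label{B2}
\end{eqnarray}
For $q>1/4$ the same holds with $Q_*$ replaced by the maximum of $Q$ on the square.

The bound (\ref{B1}) contains no mass. It has no effective counterpart, since at fixed $\delta_b,\delta_c$ the effective curvature is unbounded as $m\to0$. With the lengths (\ref{AOS}) for a mass $m\ge m_0$, the bound (\ref{B2}) reads
\begin{equation}
\langle\hat{\cal K}(\theta)\rangle\le
\frac{4\pi^2\,(177+30q^2+q^4)}{\gamma^4\Delta^2}
\label{B3}
\end{equation}
in every state of ${\cal H}_m$ and for every cell length $L$. We show next that these constants are optimal as $\mu\to\infty$.

\subsection{Other invariants and other orderings}\label{all}

Call a matrix $X$ {\em of order $a$} if it has finitely many non zero diagonals and, for large $n$, each diagonal is a convergent series
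$$
\langle n+k|X|n\rangle=n^a\,(x_k+x_{k,1}/n+\dots).
$$
Its {\em symbol} is $x(\varphi)=\sum_kx_ke^{ik\varphi}$. Thus $K_0^a$ has order $a$ and symbol $1$, while $K_1,K_2$ have order $1$ and symbols $\cos\varphi,\sin\varphi$. We need three rules.
\begin{enumerate}
\item In a product the orders add and the symbols multiply. A matrix of order $a\le0$ is bounded.
\item The derivative $2i[X,K_2]$ has order $a$ and symbol $2a\cos\varphi\,x-2\sin\varphi\,x'$. Indeed the $k$-th diagonal of $X$ contributes $(\pm a-k)\,x_kn^a+O(n^{a-1})$ to the diagonal $k\pm1$ of $[X,K_1\pm iK_2]$. This is also the rule for differentiating $p^ax(\varphi)$ along the effective flow $p_\tau=2p\cos\varphi$, $\varphi_\tau=-2\sin\varphi$.
\item A matrix $Y$ of order $0$ and symbol $y$ equals $T_y+BK_0^{-1}$, where $B$ is bounded and $\langle n+k|T_y|n\rangle=y_k$. The matrix $T_y$ is a compression of the multiplication by $y$ on $L^2(S^1)$, so $\|T_y\|\le\max|y|$.
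\end{enumerate}

Take an invariant (\ref{I}). Write $q^dI$ in any way as a finite sum of products of real powers of $p$ and $\tau$-derivatives of such powers. We require each product to have total degree $-d$ and a coefficient polynomial in $u,q$. An {\em ordering} $\hat I$ of $I$ is obtained by replacing $p$ with $\hat p(\theta)$, with the factors in any order. The operator (\ref{Kop}) is an example. By rules 1 and 2,
\begin{equation}
\hat I(\theta)=(q\alpha)^{-d}\,U^\dagger XU,
\label{X}
\end{equation}
where $X$ has order $-d$ and symbol $Q_I(u,\cos\varphi,q)$. Moreover $X$ is a polynomial in $u,q$ whose coefficients are fixed matrices of order $-d$. So $\hat I(\theta)$ is bounded on ${\cal H}_{phys}$, uniformly in $\theta$.

To find its norm on ${\cal H}_m$ we consider $Y=XK_2^d$. This has order $0$ and symbol $y=Q_I\sin^d\varphi$. Let
\begin{equation}
M_I(u,q)=\max_{0\le\varphi\le\pi}\big|Q_I(u,\cos\varphi,q)\,\sin^d\varphi\big| .
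\end{equation}
Since $p=p_m/\sin\varphi$, the number $M_I/(qp_m)^d$ is the largest value of $|I|$ at the time $\theta$ among the effective solutions of mass $m$. For $\chi\in{\cal H}_m$ we have $X\chi=YK_2^{-d}\chi$. Rule 3 and (\ref{inv}) give
\begin{equation}
\|X\chi\|\le\mu^{-d}\,(M_I+\|B\|/\mu)\,\|\chi\| .
\label{up}
\end{equation}

For the opposite inequality fix $\varphi_0\in(0,\pi)$ and take
$$
\zeta=W^{-1/2}\sum_{n=n_0}^{n_0+W-1}e^{-in\varphi_0}|n\rangle,\qquad
n_0=\Big\lceil\frac{\mu+\mu^{7/8}}{\sin\varphi_0}\Big\rceil,\quad W=\lceil\sqrt{n_0}\,\rceil .
$$
Apart from two end terms, $T\zeta=e^{i\varphi_0}\zeta$. By rule 3, any matrix $Y$ of order $0$ then satisfies $\|(Y-y(\varphi_0))\zeta\|=O(\mu^{-1/4})$. We apply this to $K_2K_0^{-1}$ and use $\|(K_0-n_0)\zeta\|\le W$, obtaining
$$
\|(K_2-\mu-\mu^{7/8})\zeta\|=O(\mu^{3/4}).
$$
By Chebyshev's inequality, the part of $\zeta$ with $K_2$ outside $[\mu,\mu+2\mu^{7/8}]$ has norm $O(\mu^{-1/8})$. Removing this part and normalizing, we get unit vectors $\xi_\mu\in{\cal H}_m$ such that
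\begin{equation}
\|(Y-y(\varphi_0))\xi_\mu\|\to0\qquad\mbox{for every $Y$ of order }0 .
\label{packet}
\end{equation}
The vectors $\chi_\mu=\mu^{-d}K_2^d\xi_\mu$ belong to ${\cal H}_m$ and satisfy $\|\chi_\mu-\xi_\mu\|\to0$. For $Y=XK_2^d$ we have $\mu^dX\chi_\mu=Y\xi_\mu$, so
\begin{equation}
\|(\mu^dX-y(\varphi_0))\chi_\mu\|\to0 .
\label{low}
\end{equation}
This convergence is uniform for $|u|\le1$ and $q\le1$, because $X$ is polynomial in $u,q$. On the same set a finite number of angles $\varphi_0$ approximates $M_I$ to any given accuracy.

From (\ref{X}), (\ref{up}) and (\ref{low}) we obtain the general result. {\em Every ordering of every invariant $I$ is bounded on ${\cal H}_{phys}$, uniformly in time. As $\mu\to\infty$, uniformly in $\theta$ and in $0<q\le1$,}
\begin{equation}
M_I-o(1)\le(q\,p_m)^d\,\big\|\hat I(\theta)|_{{\cal H}_m}\big\|\le M_I+O(1/\mu).
\label{norm}
\end{equation}
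The limit does not depend on the ordering. It is reached for large mass, and also at fixed mass when $L\to\infty$ with $L\delta_c$ fixed. With the lengths (\ref{AOS}) the scale $(qp_m)^{-d}$ is $(4\pi/\gamma^2\Delta)^d$. Taking $I={\cal K}$, $u=0$ and $\varphi_0=\pi/2$ in (\ref{low}) shows that $Q_*$ in (\ref{B2}) cannot be replaced by any smaller constant independent of $\mu$.

\subsection{Mass dependent holonomies}\label{massdep}

In (\ref{B3}) the lengths are adapted to one mass. We finally let them depend on the mass operator, so that one operator describes all superpositions of masses $\hat m\ge m_*$, for a given $m_*\ge m_0$. The AOS prescription is to solve the dynamics with constant lengths and to insert (\ref{AOS}) afterwards. We can do the same in the quantum theory, because neither $\hat m$ nor $U=e^{2i\tau K_2}$ contains $\delta_b,\delta_c$ when $\tau$ is the time.

Let $\hat q=q(\hat m)$ be given by (\ref{AOS2}), so that $0\le\hat q\le q_*:=q(m_*)\le1/4$ on ${\cal H}_{m_*}$. Inverting (\ref{tau}) we put
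$$
\hat u(\tau)=\hat b_0\tanh(\hat b_0\tau/2),\qquad \hat b_0=\sqrt{1+\hat q}.
$$
We allow all real $\tau$. The values $|u|>1$ describe the continuation of (\ref{fmetric}) outside the horizons, where (\ref{F}) remains valid. By (\ref{AOS2}) the classical factor $1/qp$ equals $(4\pi/\gamma^2\Delta)\,p_m/p$, and $p_m/p$ is represented by $Z$. Writing $F_i=\sum_{k=0}^2w^kf_{ik}(u,q)$, we define maps ${\cal H}_{m_*}\to\ell^2$ and a positive operator on ${\cal H}_{m_*}$ by
\begin{equation}
R_i=\sum_{k=0}^2C^kZ\,f_{ik}(\hat u,\hat q)\,U,\qquad
\hat{\cal K}_{AOS}(\tau)=\frac{16\pi^2}{\gamma^4\Delta^2}\sum_{i=1}^4\nu_iR_i^\dagger R_i .
\end{equation}
This is the ordering (\ref{Kop}), with the functions of the mass placed outermost.

Let $u_0=\tanh(\tau/2)$ and $R_i^0=F_i(u_0,C,0)\,ZU$. By (\ref{max}) at $q=0$ and $\|Z\|\le1$,
$$
\sum_i\nu_i\|R_i^0\chi\|^2\le\tfrac{177}4\|\chi\|^2 .
$$
The derivative of $b_0\tanh(b_0\tau/2)$ with respect to $b_0$ is at most $2$ in absolute value, and $b_0-1\le q/2$. Thus $\|\hat u-u_0\|\le q_*$ for all $\tau$. The $f_{ik}$ are fixed polynomials, so $\|R_i-R_i^0\|$ is at most a numerical constant times $q_*$. This bounds $\hat{\cal K}_{AOS}$ from above.

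For a lower bound take $\tau=0$, where $\hat u=0$, and the vectors $\xi_\mu$ with $\varphi_0=\pi/2$. On their spectral support $\hat q\to0$. By (\ref{packet}), $R_i\xi_\mu-F_i(0,0,0)\xi_\mu\to0$, and so $\sum_i\nu_i\|R_i\xi_\mu\|^2\to177/4$.

We conclude that {\em there is a numerical constant $\kappa$ such that, for every $m_*\ge m_0$ and every $L$,}
\begin{equation}
\frac{708\,\pi^2}{\gamma^4\Delta^2}\le
\sup_{\tau\in\mathbb R}\|\hat{\cal K}_{AOS}(\tau)\|\le
\frac{708\,\pi^2}{\gamma^4\Delta^2}
\Big[1+\kappa\Big(\frac{\gamma^2\Delta}{2\pi m_*^2}\Big)^{1/3}\Big].
\label{final}
\end{equation}
The coefficient usually quoted for the effective transition surface is $768$ \cite{AOS}. That is the value obtained from (\ref{F}) if the term $\sigma^2/4$ of $F_4$, which comes from the second derivative of $p_b$, is left out.

\section*{Conclusions}

We have quantized the Kantowski-Sachs interior with the Lorentzian constraint, and we have built the curvature from the time derivatives of the physical metric operator. Our results are the following.
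\begin{enumerate}
\item Every polynomial curvature invariant, with any number of covariant derivatives and in any ordering, is a bounded operator on the whole physical Hilbert space. For the Kretschmann invariant, (\ref{B1}) replaces the bound proportional to $M^2$ of \cite{source} by one which is independent of the mass.
\item At large mass the operator norms approach the maxima of the effective theory, equation (\ref{norm}). The inequality (\ref{B2}) holds without an error term.
\item Areas below a fixed fraction of the effective minimum have exponentially small probability, equation (\ref{tunnel}).
\item With the AOS lengths promoted to operators, the top of the Kretschmann spectrum is $708\pi^2/\gamma^4\Delta^2$ up to a relative error $O(m_*^{-2/3})$, equation (\ref{final}).
\end{enumerate}

These statements concern the vacuum minisuperspace model with the lapse, the ordering of the constraint and the lattice chosen above. Other densitizations can give other physical Hilbert spaces \cite{ZMSZ,EMM}. Inserting mass dependent lengths before solving the constraint gives a different dynamics \cite{note}, which we have not treated. Within the model the orientation of the radial triad does not reverse, in contrast with \cite{source}, and a pure state at the black hole horizon reaches the white hole horizon as a pure state.

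\end{document}
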